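# Quasi-normal spectra and even-parity stability of black holes with universal horizons in Einstein-aether theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** When gravity singles out a preferred frame, the causal boundary of a black hole is a universal horizon. We determine analytically how this horizon enters the quasi-normal spectrum of the Schwarzschild black hole in Einstein-aether theory, for both parities. For $c_{13}=c_{14}=0$, with full backreaction, the spectrum above an explicit line in the lower half-plane is exactly that of general relativity. This excludes the growing aether modes suggested by earlier numerical work. We then allow $c_{14}>0$, at leading order in the small couplings. When the spin-0 and spin-1 speeds are large and of bounded ratio, we prove mode stability for all multipoles at once, although an ergoregion separates the two aether horizons. As the speeds diverge, the aether frequencies that stay bounded converge to $\omega=-i\kappa(n+\Delta_l)$. Here $\kappa$ is fixed by the universal horizon, and $\Delta_l$ is found in closed form.

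## I. Introduction

Since the first observation of a binary black hole (BH) merger [1], the ringdown of the remnant has become a direct probe of strong gravity. It is described by quasi-normal modes (QNMs), whose frequencies in general relativity (GR) depend only on the mass and spin [2]. Another theory may shift these frequencies or add new ones, and a new one may grow.

Einstein-aether theory (æ-theory) adds to the metric a unit timelike vector, with four couplings $c_i$ [3]. Besides the graviton it has spin-0 and spin-1 waves, with speeds $c_S$ and $c_V$. Observations force $c_{13}=c_1+c_3$ and $c_{14}=c_1+c_4$ to be tiny but restrict $c_1$ and $c_2$ far less, so both speeds can be very large [4]. Each wave has its own horizon. Inside all of them, and inside the metric horizon (MH), lies the universal horizon (UH), which traps signals of any speed [5, 6].

For $c_{13}=c_{14}=0$ the Schwarzschild metric with a nontrivial aether is an exact "stealth" solution [7]. Zhang, Wang and Zhu [8] computed its odd-parity QNMs numerically, with the UH as inner boundary. Their metric frequencies differ from those of GR by up to six percent. They also found tentative evidence for growing aether modes, in line with [9].

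Later work in the aether frame showed that short wavelengths are stable in both the odd [10] and the even [11] sector. That approximation does not decide stability at wavelengths comparable to the BH, nor does it give the spectrum. The static even dipole was recently solved numerically in the decoupling limit, where the aether does not affect the metric [12]. In the related khronometric theory, which has no spin-1 wave, Blas and Sibiryakov argued for linear stability in that limit [5]. Franchini, Herrero-Valea and Barausse recovered the tensor equations of GR in its analogue of $c_{13}=c_{14}=0$ [13].

The even sector of æ-theory has a special difficulty. It couples two waves with different horizons, and the Killing energy is indefinite between them [14]. In this paper we overcome this difficulty for fast waves. Define

$$\kappa=\frac{4\sqrt6}{9\,r_s},\qquad \Delta_l^{+}=\sqrt{1+\frac{l(l+1)}2},\qquad \Delta_l^{-}=\frac{1+\sqrt{9+2l(l+1)}}2, \tag{1.1}$$

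where $r_s$ is the Schwarzschild radius and $\pm$ denotes even or odd parity. We prove three results.

- **Result A (stealth BH, full backreaction).** Let $c_{13}=c_{14}=0$, $c_1,c_2>0$, $l\ge2$ and $\omega\neq0$. In the half-plane $\operatorname{Im}\omega>-\kappa\Delta_l^\pm$, the outgoing modes that are smooth outside the UH and bounded at it correspond one-to-one to the Schwarzschild QNMs of GR. For every other $\omega$ there is such a mode of the aether alone.

- **Result B (stability, decoupling limit).** For each $\nu_*\ge1$ there is a $c_*$ with the following property. If $c_S\ge c_*$ and $1/\nu_*\le c_V/c_S\le\nu_*$, there is no aether QNM with $\operatorname{Im}\omega\ge0$, for any $l$ and either parity.

- **Result C (spectrum, decoupling limit).** Fix $l$, the parity and $c_V/c_S$, and let $c_S\to\infty$. The aether frequencies that stay bounded converge to
$$\omega_{nl}^\pm=-i\kappa\,(n+\Delta_l^\pm),\qquad n=0,1,2,\dots \tag{1.2}$$
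Counted with multiplicity, exactly two frequencies tend to $\omega^+_{nl}$ if $n,l\ge1$. Exactly one tends to each of the other values.

Several of our tools are borrowed. They include the red-shift multiplier [15], the definition of QNMs by regularity [16], and complex scaling [17]. Power laws at the UH, and the boundedness condition there, appear for the khronon in [5]. Evenly spaced damped modes are familiar for nearly extremal BHs [18, 19], and [19] also obtains them by perturbing a Fredholm family. Damped khronon modes of AdS black branes were seen numerically in [20]. To our knowledge, neither even-parity mode stability at finite speeds nor the spectrum (1.2) has been derived before in æ-theory.

Section II describes the backgrounds, and Section III the perturbations. Sections IV, V and VI prove Results A, B and C, and Section VII concludes. Two technical steps are placed in appendices. We set $r_s=1$ and use the signature $(-,+,+,+)$.

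## II. Einstein-aether theory

Let $\theta=\nabla_\mu u^\mu$, $a^\mu=u^\nu\nabla_\nu u^\mu$ and $\mathcal F=du$. The squared twist is $B^2=\frac12\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}+a_\mu a^\mu$. Up to a divergence, the Lagrangian is

$$R+c_{14}\,a_\mu a^\mu-c_{123}\,\theta^2-c_1B^2+c_{13}R_{\mu\nu}u^\mu u^\nu ,\qquad u_\mu u^\mu=-1, \tag{2.1}$$

where $c_{123}=c_{13}+c_2$.

In the decoupling limit the $c_i$ tend to zero with fixed ratios [5, 12]. The metric is then Ricci flat, and the aether is governed by

$$-\frac{\epsilon^2}2\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}-(\nu^2-\epsilon^2)B^2-\theta^2+\lambda(u_\mu u^\mu+1), \tag{2.2}$$

with $\epsilon^2=c_{14}/c_{123}=1/c_S^2$ and $\nu^2=c_1/c_{123}=c_V^2/c_S^2$.

### A. The aether frame and the horizons

Take $ds^2=-Fdv^2+2\,dv\,dr+r^2d\Omega^2$ with $F=1-1/r$. The aether and the radial unit vector orthogonal to it are

$$u=\frac{\partial_v}{N+V}-V\partial_r,\qquad s=\frac{\partial_v}{N+V}+N\partial_r,\qquad N^2-V^2=F. \tag{2.3}$$

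With $d\tau=dv-dr/[N(N+V)]$ and $d\rho=dr/N$, we have

$$ds^2=-N^2d\tau^2+(d\rho+Vd\tau)^2+r^2d\Omega^2,\qquad u=\frac{\partial_\tau-V\partial_\rho}{N},\qquad s=\partial_\rho . \tag{2.4}$$

A prime denotes $d/dr$. The acceleration is $a\,s^\mu$ with $a=N'$, and $\theta=-V'-2V/r$.

The spin-0 and spin-1 horizons lie at $N=\epsilon V$ and $N=\epsilon V/\nu$. The UH lies at $N=0$, that is, at $\rho=-\infty$. Near it,

$$v-\tau=\kappa_\epsilon^{-1}\ln N+\text{analytic},\qquad \kappa_\epsilon\equiv aV\big|_{\rm UH}. \tag{2.5}$$

The surface gravity of the UH is usually defined as $\kappa_\epsilon/2$.

### B. The black hole solutions

The field equation of (2.2) is $\epsilon^2(a'+2a/r)(\partial_v)^\mu+\nabla^\mu\theta+\lambda u^\mu=0$. Differentiating $N^2-V^2=F$ twice gives $N(a'+2a/r)+V\theta'=G$, where $G\equiv V'^2+2V^2/r^2-a^2$. Hence

$$a'+\frac{2a}r=\frac{NG}{N^2-\epsilon^2V^2},\qquad \theta'=-\frac{\epsilon^2VG}{N^2-\epsilon^2V^2},\qquad \lambda=\frac{F\theta'}{V}. \tag{2.6}$$

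At $\epsilon=0$ the regular solution is the stealth BH of [7, 8]. With $t=3/(4r)$,

$$V=\frac{t^2}{\sqrt3},\qquad N=(1-t)\sqrt{1+\tfrac23t+\tfrac13t^2},\qquad ra=\frac{2t(1+t+t^2)}{3\sqrt{1+\frac23t+\frac13t^2}}\le\sqrt2 . \tag{2.7}$$

At its UH, $r_0=3/4$, $V_0=1/\sqrt3$ and $a_0=\sqrt2/r_0$, so $a_0V_0=\kappa$.

For $\epsilon>0$ the regular solutions are known numerically [5, 12]. In Appendix A we construct the branch that tends to (2.7), and Results B and C refer to this branch. It is analytic for $r\ge r_{\rm UH}$ and has the following properties, uniformly for small $\epsilon$.

1. Everywhere $0\le N<1$, $0<ra<2$ and $ra+3N\ge1/3$.
2. We have $N-1=O(r^{-1})$; $V,\,rV',\,a=O(r^{-2})$; and $\lambda=O(\epsilon r^{-4})$. These functions are holomorphic, with the same bounds, for large $|r|$.
3. Where $N$ is small, the functions $r,V,a,V'$ have bounded $r$-derivatives and differ from their values at the UH of (2.7) by $O(N)+o(1)$. Also $\partial_\rho\lambda=O(\epsilon)$. We call this region the throat.
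4. As functions of $x=N/(\epsilon V)$, the quantities $r,V,a,V',\lambda$ are holomorphic on any compact subset of $\operatorname{Re}x>-1/2$ once $\epsilon$ is small. There the first four tend uniformly to the values in property 3, and $\lambda\to0$.

Below, $c$ and $C$ are positive constants that may depend on $\nu_*$. They do not depend on $\epsilon$, $l$ or $\omega$ unless stated otherwise.

## III. Perturbations of both parities and field equations

### A. The quadratic action

Let $w_\mu$ be the part of $\delta u_\mu$ orthogonal to $u$. Put $k=\sqrt{l(l+1)}$ and $K=1+k$, and expand

$$w_\mu dx^\mu=w_1Y_{lm}\,s_\mu dx^\mu+\frac rk\,\big(w_2\,dY_{lm}+w_3\,{*dY_{lm}}\big), \tag{3.1}$$

where $*$ is the dual on the sphere. From now on $w$ also denotes the column $(w_1,w_2)$ for even parity, $w_3$ for odd parity, and $w_1$ for $l=0$.

Let $D$ be the derivative on a leaf of constant $\tau$. At fixed metric, the perturbed expansion and twist are $\vartheta=N^{-1}D\cdot(Nw)$ and $b=N\operatorname{curl}(w/N)$. In components,

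$$\begin{aligned}
\text{even:}\quad&\vartheta=\partial_\rho w_1+\Big(a+\frac{2N}r\Big)w_1-\frac kr w_2, && b=\partial_\rho w_2+\Big(\frac Nr-a\Big)w_2-\frac kr w_1;\\
\text{odd:}\quad&\vartheta=0, && b=\Big(\partial_\rho w_3+\Big(\frac Nr-a\Big)w_3,\ \frac kr w_3\Big).
\end{aligned} \tag{3.2}$$

The magnetic part of $dw$ is $b+a\times w$. Its electric part is the Lie derivative of $w$ along $u$, with components $u(w)+Mw$. Here $M$ is diagonal, equal to $-V'$ on $w_1$ and to $-V/r$ on $w_2,w_3$.

Since the background twist vanishes, the second variation of (2.2) is $\int\mathcal L\,d\tau\,d\rho$, with

$$\mathcal L=Nr^2\big(\epsilon^2|u(w)+Mw|^2-Q\big), \tag{3.3}$$

$$Q=Q_0+\epsilon^2\big(|b+a\times w|^2-|b|^2\big)-\lambda|w|^2,\qquad Q_0=|\vartheta|^2+\nu^2|b|^2 . \tag{3.4}$$

The part of $Q$ quadratic in $w_\rho\equiv\partial_\rho w$ is $|Sw_\rho|^2$, where $S=1$ on $w_1$ and $S=\nu$ on $w_2,w_3$. We also define

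$$p=|w_\rho|^2+\frac{K^2}{r^2}|w|^2,\qquad q=\epsilon^2|u(w)|^2+p. \tag{3.5}$$

Property 2 gives $Q=Q_0+O(\epsilon)p$.

In the decoupling limit the metric perturbation obeys the vacuum equations of GR. Any additional frequency therefore belongs to (3.3).

### B. Boundary conditions

An aether QNM is a nonzero solution $w=e^{-i\omega\tau}\hat w(r)$ that satisfies two conditions.

(i) The function $e^{i\omega v}w$ is smooth for $r\ge r_{\rm UH}$.

(ii) We have $\hat w\to0$ as $r\to\infty$ along the ray $\arg r=\pi/2-\arg\omega$. For $\omega=0$ we use the real axis.

The coefficient of the second $r$-derivative in the field equation is $N^2S^2-\epsilon^2V^2$. Thus, in the coordinates $(v,r)$, only the two aether horizons are singular points. Condition (i) is the ingoing condition at both.

Condition (ii) is the outgoing condition. For $\omega\ne0$, the first-order system for $(\hat w,\hat w')$ has the limiting eigenvalues $\pm i\epsilon\omega S^{-1}$ at infinity. These two groups are disjoint. The system can therefore be block-diagonalized, by a matrix with an asymptotic series in $1/r$, in any sector of opening less than $\pi$ [21, Sec. 12]. Along the ray, solutions in the $+$ block decay exponentially and all others grow. So (ii) selects the solutions with

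$$\hat w'=\big(i\epsilon\omega S^{-1}+O(1/r)\big)\hat w , \tag{3.6}$$

where the error may depend on all parameters.

For $0\le\arg\omega\le\pi$, which is what we mean by $\operatorname{Im}\omega\ge0$, the sector can include the positive real axis. For other arguments, (ii) gives the analytic continuation in $\omega$, including through the usual cut on the negative imaginary axis.

For $\omega=0$, infinity is a regular singular point with the integer exponents of flat space. Then (ii) implies $\hat w,\,r\hat w'=O(1/r)$, up to logarithms.

### C. A positivity inequality

The density $Q_0$ does not control $p$ pointwise, but it does after integration. If $N|w|^2\to0$ at the UH, then for every $\rho_1$,

$$\int_{-\infty}^{\rho_1}Nr^2p\,d\rho\le C\int_{-\infty}^{\rho_1}Nr^2Q_0\,d\rho+CK\,Nr|w|^2\big|_{\rho_1}. \tag{3.7}$$

For even parity and $l\ge1$, Eq. (3.2) gives

$$\partial_\rho\operatorname{Re}(Nr\,\bar w_1w_2)=Nr\operatorname{Re}(\bar\vartheta w_2+\bar w_1b)+N\big[k|w|^2+(ra-2N)\operatorname{Re}(\bar w_1w_2)\big].$$

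By property 1, $|ra-2N|\le2$. The square bracket is therefore at least $(k-1)|w|^2\ge K|w|^2/6$. Integration and the Cauchy–Schwarz inequality bound $K^2\int N|w|^2d\rho$ by the right side of (3.7).

For $l=0$ we use instead

$$\partial_\rho(Nr|w|^2)=2Nr\operatorname{Re}(\bar w\vartheta)-N(ra+3N)|w|^2 .$$

For odd parity, $Q_0\ge\nu^2k^2|w|^2/r^2$ directly.

In every case (3.2) gives $|w_\rho|^2\le C(Q_0+K^2|w|^2/r^2)$, which completes the proof. If $\int Nr^2p\,d\rho$ is finite, we can let $\rho_1\to\infty$ along a sequence on which the boundary term vanishes.

## IV. QNMs of the stealth black hole

In this section $c_{13}=c_{14}=0$, the couplings $c_1,c_2>0$ are arbitrary, and the metric perturbation $h_{\mu\nu}$ is retained.

### A. Master equations

On (2.7), $\theta=B=R_{\mu\nu}=0$. The quadratic action is therefore that of GR minus $\int\sqrt{-g}\,(c_2\vartheta^2+c_1b^2)$.

Now $\vartheta=N^{-1}D\cdot(Nw)+\vartheta_h$, where $\vartheta_h$ is linear in $h$ and its first derivatives. The quantity $\vartheta$ is gauge invariant, because $\theta=0$ in the background. The twist $b=N\operatorname{curl}(w/N)$ comes from $\delta(u\wedge du)$ and contains no $h$. Consequently, $h$ obeys the linearized vacuum equations whenever $\vartheta=0$.

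Variation of $w$ gives

$$c_2N^2D\vartheta=c_1\operatorname{curl}(N^2b). \tag{4.1}$$

For even parity we take the divergence. For odd parity we set $Z=rw_3/N$. The results are

$$\partial_\rho(r^2N^2\partial_\rho\vartheta)=k^2N^2\vartheta,\qquad \partial_\rho(N^3\partial_\rho Z)=\frac{k^2N^3}{r^2}Z . \tag{4.2}$$

Neither equation contains $\omega$.

Both aether horizons now coincide with the UH. As in [5, 8], we ask only for finiteness there. Precisely, we require $\vartheta$ to satisfy (ii), and $e^{i\omega v}\vartheta$ to be smooth for $r>r_0$ and bounded at $r_0$. When $\vartheta=0$, we require the same of the Regge–Wheeler or Zerilli function of $h$, and of $w$ in the Regge–Wheeler gauge.

### B. Behavior at the universal horizon

Both equations (4.2) have the form $\partial_\rho(\alpha\,\partial_\rho\phi)=\beta\phi$ with $\alpha,\beta>0$. The solution that decays at infinity is unique up to scale and can be taken real. For it, $\alpha\phi\,\partial_\rho\phi$ is increasing and tends to zero at infinity, so it is negative. Hence $|\phi|$ increases toward the UH.

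The Frobenius behaviors at the UH are

$$\vartheta\sim N^{-1\pm\Delta_l^+},\qquad Z\sim N^{\Delta_l^--2}\ \text{ or }\ N^{-1-\Delta_l^-}.$$

In each pair one branch tends to zero. The decaying solutions must therefore contain the other:

$$\hat\vartheta\sim N^{-1-\Delta_l^+},\qquad \hat w_3\sim N^{-\Delta_l^-}. \tag{4.3}$$

By (2.5), passing from fixed $\tau$ to fixed $v$ multiplies these by $N^\sigma$, where $\sigma=i\omega/\kappa$. The half-plane in Result A is $\operatorname{Re}\sigma<\Delta_l^\pm$.

### C. The spectrum

In that half-plane, (4.3) forces $\vartheta=0$ in the even sector and $w_3=0$ in the odd sector. Thus $h$ is a vacuum perturbation. Its master function is outgoing and smooth across the MH, so either it defines a QNM of GR, or $h=0$ in the Regge–Wheeler gauge.

Conversely, a QNM of GR extends smoothly to $r_0$, which is an ordinary point of the master equation. So does the metric reconstructed from it [22]. This settles the odd sector.

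In the even sector, the radial component of (4.1) gives $b=0$. Hence $w=ND\phi$, and $\vartheta=0$ becomes

$$D\cdot(N^2D\phi)=-N\vartheta_h . \tag{4.4}$$

The homogeneous equation is the first of (4.2). Its decaying solution gives $\hat w\sim N^{-\Delta_l^+}$, which is excluded. So $h$ determines $w$ uniquely, and $h=0$ implies $w=0$.

It remains to solve (4.4) when $h$ is a QNM of GR. Such a mode is damped, so $0<\operatorname{Re}\sigma<\Delta^+_l$. The source decays exponentially along the ray in (ii), and variation of parameters gives a solution that decays there. Near the UH, $\hat\vartheta_h$ is $N^{-\sigma}$ times an analytic function. This solution is therefore a multiple of the decaying homogeneous solution plus $O(N^{-1-\operatorname{Re}\sigma})$. Subtracting that multiple makes $e^{i\omega v}w$ bounded.

Finally, let $\operatorname{Re}\sigma\ge\Delta_l^\pm$. Then $h=0$, together with the decaying homogeneous $\phi$ or $Z$, satisfies all equations and conditions. This proves Result A.

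Two comparisons with [8] follow.

- The aether branch retained there at the UH is $Z\sim N^{\Delta_l^--2}$. By (4.3), it cannot decay at infinity for any $\omega$. The reported growing modes are therefore not exact solutions.
- Both radial graviton characteristics point inward at $r_0$, so there is no outgoing graviton to remove there. A condition imposed at $r_0$ generally admits the branch $(r-1)^{2i\omega}$, which is not smooth at the MH. Smooth modes show no frequency shift.

Below the line $\operatorname{Im}\omega=-\kappa\Delta_l^\pm$, boundedness selects no discrete frequencies. To obtain an aether spectrum we now restore finite speeds.

## V. Stability of the aether field

Let $w$ be an aether QNM of (3.3) with $\operatorname{Im}\omega\ge0$. We show that $w=0$ when $\epsilon$ is small, uniformly in $l$ and $\omega$.

### A. Energy balance in the throat

For a real solution, define the energy, energy flux, momentum and pressure by

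$$E=w_\tau\!\cdot\!\frac{\partial\mathcal L}{\partial w_\tau}-\mathcal L,\qquad J=w_\tau\!\cdot\!\frac{\partial\mathcal L}{\partial w_\rho},\qquad P=w_\rho\!\cdot\!\frac{\partial\mathcal L}{\partial w_\tau},\qquad \Pi=\mathcal L-w_\rho\!\cdot\!\frac{\partial\mathcal L}{\partial w_\rho}.$$

For a mode we add the contributions of its real and imaginary parts. Then $\partial_\tau$ acts on these densities as $2\operatorname{Im}\omega$. The field equation gives

$$\partial_\tau E+\partial_\rho J=0,\qquad \partial_\tau P-\partial_\rho\Pi=-\mathcal L_\rho, \tag{5.1}$$

where $\mathcal L_\rho$ differentiates only the coefficients. The Killing energy $E$ and the energy $H=E-VP$ associated with the vector $X=Nu$ are

$$\begin{aligned}
E&=Nr^2\big(\epsilon^2|w_\tau/N|^2-\epsilon^2|Mw-Vw_\rho/N|^2+Q\big),\\
H&=Nr^2\big(\epsilon^2|u(w)|^2-\epsilon^2|Mw|^2+Q\big).
\end{aligned} \tag{5.2}$$

Let $\tilde\partial$ differentiate the coefficients at fixed $w$, $w_\rho$ and $Xw=w_\tau-Vw_\rho$. We have $\mathcal L_\rho=\tilde\partial\mathcal L-NV'P$ and $\Pi=\mathcal L+VP+Nr^2w_\rho\cdot\partial Q/\partial w_\rho$. The terms in $P$ cancel when we combine the two laws (5.1):

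$$\partial_\tau H+\partial_\rho(J+V\Pi)=V\tilde\partial\mathcal L+NV'\Big(\mathcal L+Nr^2w_\rho\!\cdot\!\frac{\partial Q}{\partial w_\rho}\Big). \tag{5.3}$$

To evaluate the right side, write

$$\mathcal L=\epsilon^2r^2\big(N^{-1}|Xw|^2+2\,Xw\cdot Mw+N|Mw|^2\big)-Nr^2Q .$$

Since $\partial_\rho N=aN$, differentiating the displayed powers of $N$ gives exactly $-aH$. By property 3, the other coefficients contribute $O(N+\epsilon)Nq$ in the throat, and $aV=\kappa_\epsilon+O(N)$. Therefore

$$(2\operatorname{Im}\omega+\kappa_\epsilon)H+\partial_\rho(J+V\Pi)=O(N+\epsilon)\,Nq . \tag{5.4}$$

This red-shift identity holds across both aether horizons and the ergoregion between them.

### B. The basic inequality

Choose $\rho_1$ with $C_0\epsilon\le N_1\equiv N(\rho_1)\le N_*$. The constant $C_0$ will be large, so that $\rho_1$ lies outside both aether horizons. The constant $N_*$ will be small. Set

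$$I(\rho_1)=\int_{-\infty}^{\rho_1}Nq\,d\rho .$$

By (i) and (2.5), $w$, $w_\rho$ and $u(w)$ are bounded as $N\to0$ on a leaf. Hence $I$ is finite, and $J+V\Pi=Xw\cdot\partial\mathcal L/\partial w_\rho+V\mathcal L$ vanishes at the UH. Integrating (5.4) gives

$$\kappa_\epsilon\!\int_{-\infty}^{\rho_1}\!H\,d\rho+V\Pi\big|_{\rho_1}+\Big[2\operatorname{Im}\omega\!\int_{-\infty}^{\rho_1}\!H\,d\rho+J(\rho_1)\Big]\le C(N_1+\epsilon)I(\rho_1). \tag{5.5}$$

We bound the three terms on the left from below.

*The square bracket is nonnegative.* For $\omega=0$ it vanishes. For real $\omega\neq0$, the flux $J$ is constant, and (3.6) gives

$$J=r^2\big(2\epsilon\omega^2\,\bar w\cdot Sw+O(1/r)|w|^2\big)\ge0$$

at large $r$. For $\operatorname{Im}\omega>0$ the mode decays exponentially, so $J(\rho_1)=2\operatorname{Im}\omega\int_{\rho_1}^\infty E\,d\rho$. By (5.2),

$$\int_{-\infty}^{\rho_1}\!H\,d\rho+\int_{\rho_1}^\infty\!E\,d\rho\ \ge\int_{-\infty}^\infty Nr^2\big[Q_0-C(\epsilon+C_0^{-2})p\big]d\rho .$$

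By (3.7), this is nonnegative when $C_0$ is large and $\epsilon$ is small.

*The first term.* Equations (5.2) and (3.7) give

$$\int_{-\infty}^{\rho_1}H\,d\rho\ge cI(\rho_1)-CKN|w|^2\big|_{\rho_1}.$$

*The pressure.* Terms linear in $w_\rho$ drop out of $\Pi$, which leaves

$$\frac{\Pi}{Nr^2}=\epsilon^2\Big|\frac{w_\tau}N+Mw\Big|^2-Q\big|_{w_\rho=0}+|Sw_\rho|^2-\frac{\epsilon^2V^2}{N^2}|w_\rho|^2 .$$

Outside both horizons the last two terms have a nonnegative sum. Thus, at $\rho_1$,

$$\Pi\ge Nr^2\Big(\frac{\epsilon^2|\omega|^2}{2N^2}-CK^2\Big)|w|^2.$$

For small $N_*$ and $\epsilon$, the right side of (5.5) can now be absorbed. We obtain

$$I(\rho_1)\le CN_1\Big(K^2-c\,\frac{\epsilon^2|\omega|^2}{N_1^2}\Big)|w(\rho_1)|^2,\qquad C_0\epsilon\le N_1\le N_* . \tag{5.6}$$

We use it differently on the two sides of $\epsilon|\omega|=\delta K$. The constant $\delta$ is fixed in the next subsection.

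### C. Low frequencies

For $\epsilon|\omega|\le\delta K$, the angular barrier separates the deep throat from infinity. We express this by a positivity estimate on a contour $\Gamma$, which follows the real axis to a large radius and then turns slowly onto the ray in (ii).

The weak form of the mode equation is $\mathcal B(\phi,\hat w)=0$, where

$$\mathcal B(\phi,w)=\int_\Gamma r^2dr\Big[Q(\phi,w)-\epsilon^2\Big(\frac{i\omega\phi}N-V\phi'+M\phi\Big)\!\cdot\!\Big(-\frac{i\omega w}N-Vw'+Mw\Big)\Big], \tag{5.7}$$

and $Q(\cdot,\cdot)$ is the complex bilinear form of $Q$. Put $w^\natural=e^{-i\arg r}\bar w$ and

$$\|w\|^2=\int_\Gamma|r|^2\Big(|Nw'|^2+\frac{K^2|w|^2}{|r|^2}+\frac{\epsilon^2|\omega|^2|w|^2}{|N|^2}\Big)d|r| .$$

By Section III.B, a solution satisfies (ii) exactly when this norm converges at infinity.

Appendix B proves that there is a $\delta_0>0$ with the following property. Let $N_2\le1/2$ and $|\arg\omega-\pi/2|\le3\pi/2$, and let $w$ vanish for $N\le N_2$. Then

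$$\epsilon\Big(1+\frac{|\omega|}K\Big)\le\delta_0N_2\quad\Longrightarrow\quad\operatorname{Re}\mathcal B(w^\natural,w)\ge c\|w\|^2 , \tag{5.8}$$

with $c$ independent of $N_2$.

Let $N(\rho_*)=N_*/2$. Let $\chi(\rho)$ rise linearly from 0 to 1 on $[\rho_*-\Lambda,\rho_*]$ and be constant elsewhere. By property 3, $\chi$ vanishes for $N\le N_2\equiv\frac12N_*e^{-C\Lambda}$. Take $\delta=\delta_0N_2/2$ and $\epsilon\le\delta$, so that (5.8) applies to $\chi\hat w$.

Moving one factor of $\chi$ through the derivatives gives

$$0=\mathcal B(\chi^2\hat w^\natural,\hat w)=\mathcal B\big((\chi\hat w)^\natural,\chi\hat w\big)+O\big(Y\|\chi\hat w\|+Y^2\big),\qquad Y^2=\int N\chi_\rho^2|\hat w|^2d\rho .$$

Hence $\|\chi\hat w\|^2\le CY^2\le C\Lambda^{-2}I(\rho_*)$, where $I$ is evaluated at $\tau=0$.

Next we average (5.6) over the interval $N_*/2\le N_1\le N_*$, on which $\chi=1$. Since $I$ is increasing,

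$$I(\rho_*)\le C\|\chi\hat w\|^2\le C\Lambda^{-2}I(\rho_*).$$

The constant does not depend on $\Lambda$. We fix $\Lambda$ so large that $I(\rho_*)=0$, and this also fixes $\delta$.

### D. High frequencies

For $\epsilon|\omega|\ge\delta K$, take $N_1=\min(N_*,\sqrt c\,\delta)$ in (5.6). This is allowed once $\epsilon$ is small. The right side is then nonpositive, so $I(\rho_1)=0$.

In both cases $w$ vanishes on an interval that extends from the UH past both aether horizons. There are no further singular points, so $w\equiv0$. None of the conditions on $\epsilon$ involved $l$ or $\omega$. This proves Result B.

## VI. QNMs of the aether field

We now fix $l$, the parity and $\nu$. The spectrum is symmetric under $\omega\to-\bar\omega$, so we consider

$$0<|\omega|\le W,\qquad-\pi\le\arg\omega\le\pi/2 . \tag{6.1}$$

Here $W$ is arbitrary but differs from every $|\omega_{nl}^\pm|$. The negative imaginary axis is interior to this region, and the count in Result C refers to it. Constants may now depend on $l$ and $W$.

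### A. The throat equation

Put $x=N/(\epsilon V)$, $\sigma=i\omega/\kappa_\epsilon$ and $\hat w=x^{-\sigma}f(x)$. By (2.5), condition (i) says that $f$ is smooth for $x\ge0$. With $\tilde a=a-\epsilon xV'$, the derivatives act on $f$ as

$$\partial_\rho\to\tilde a\,(x\partial_x-\sigma),\qquad \epsilon u\to-\tilde a\,\partial_x+\sigma\,\frac{V\tilde a-\kappa_\epsilon}{xV}.$$

The last term is holomorphic at $x=0$ and tends to zero with $\epsilon$.

After division by $\tilde a^2$, the mode equation has the leading coefficient $1-S^2x^2$ for every $\epsilon$. By property 4, its other coefficients converge locally uniformly in $\operatorname{Re}x>-1/2$. The limit is the equation of (3.3) with $r,V,a$ frozen and with the terms $N/r$, $M$ and $Q-Q_0$ dropped:

$$f_{xx}+\mathsf A(\sigma-x\partial_x)f=0,\qquad \mathsf A(\Delta)=\mathsf D(1-\Delta)^{T}\,\mathsf D(\Delta). \tag{6.2}$$

The argument $1-\Delta$ appears because the adjoint of $\partial_\rho$ with weight $N$ is $-\partial_\rho-a_0$. With $j=k/\sqrt2$, Eq. (3.2) gives

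$$\mathsf D_{\rm even}=\begin{pmatrix}1-\Delta&-j\\-\nu j&-\nu(1+\Delta)\end{pmatrix},\qquad \mathsf D_{\rm odd}=\nu\begin{pmatrix}-1-\Delta\\ j\end{pmatrix},\qquad \mathsf D_{l=0}=1-\Delta .$$

Thus $\det\mathsf D_{\rm even}=\nu(\Delta^2-1-j^2)$, $\mathsf A_{\rm odd}=\nu^2(2+j^2+\Delta-\Delta^2)$ and $\mathsf A_{l=0}=\Delta(1-\Delta)$.

The point $x=\infty$ is regular singular, with $\hat w\sim x^{-\Delta}$ and $\det\mathsf A(\Delta)=0$. We call a solution normalizable if

$$\int^\infty\big(|x\hat w_x|^2+|\hat w|^2\big)dx<\infty .$$

This selects the roots with $\Delta>1/2$. They are simple, and they form the set

$$\mathcal R=\{\Delta_l^+,\Delta_l^++1\}\ \ (\text{even},\ l\ge1),\qquad\{\Delta_l^-\}\ \ (\text{odd}),\qquad\{1\}\ \ (l=0). \tag{6.3}$$

A throat mode is a normalizable solution of (6.2) that is smooth for $x\ge0$.

### B. Exact solution

*There are no throat modes with $\operatorname{Re}\sigma\le0$.* For frozen coefficients, (5.4) holds with zero right side and with $H\ge0$ pointwise. The flux vanishes at $x=0$ as before. At infinity it is $O(x^{1-2\min\mathcal R})$, up to logarithms, so it vanishes there too. Hence $H=0$, which gives $f_x=0$. A nonzero constant $f$ is normalizable only if $\operatorname{Re}\sigma>1/2$.

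*Every throat mode is a polynomial.* We have

$$\partial_x\,(\sigma-x\partial_x)=(\sigma-1-x\partial_x)\,\partial_x .$$

So if $f$ is a throat mode for $\sigma$, then $f_x$ is one for $\sigma-1$. After finitely many differentiations the real part is nonpositive, and the derivative must vanish.

Let $f$ have degree $n$. The leading coefficient of (6.2), together with normalizability, requires

$$\sigma-n\in\mathcal R. \tag{6.4}$$

*Every such value occurs.* Let $\Delta\in\mathcal R$ and $\sigma=\Delta+n$. Set $f=\sum_{0\le m\le n/2}f_mx^{n-2m}$, with $f_0\neq0$ and

$$\mathsf A(\Delta)f_0=0,\qquad \mathsf A(\Delta+2m)f_m=-(n-2m+2)(n-2m+1)f_{m-1}.$$

No $\Delta+2m$ with $m\ge1$ is a root, so the recursion has a unique solution. There is thus one throat mode for each way of writing $\sigma=\Delta+n$. This gives the frequencies (1.2) and the degeneracies in Result C. The frequencies do not depend on $\nu$.

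*There are no Jordan chains.* A chain would be a smooth normalizable $g$ with

$$g_{xx}+\mathsf A(\sigma-x\partial_x)g+\dot{\mathsf A}(\sigma-x\partial_x)f=0,\qquad\dot{\mathsf A}=d\mathsf A/d\Delta .$$

After $n+1$ differentiations the term in $f$ disappears, so $g$ is also a polynomial. If $\deg g>n$, then $\sigma-\deg g\in\mathcal R$, and so $\deg g\le n+1$. Let $g_*$ be the coefficient of $x^n$ in $g$. At order $x^n$ we find $\mathsf A(\Delta)g_*+\dot{\mathsf A}(\Delta)f_0=0$, which is impossible at a simple root of $\det\mathsf A$.

### C. Matching to spatial infinity

Fix $x_1$, beyond both horizons, so large that (5.8) applies on $x\ge x_1$ throughout (6.1). By the Lax–Milgram theorem, each value $f(x_1)$ determines a unique outgoing solution. This defines a matrix $\mathsf T_\epsilon(\omega)$ through

$$f_x(x_1)=\mathsf T_\epsilon(\omega)f(x_1).$$

It is holomorphic in $\omega$, since $\Gamma$ can be held fixed when $\omega$ varies slightly. The proofs of (3.7) and (5.8) also apply, on the real axis, to the frozen coefficients. The normalizable solutions of (6.2) therefore define a matrix $\mathsf T_0(\omega)$, holomorphic on the disc $|\omega|\le W$.

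We claim that $\mathsf T_\epsilon\to\mathsf T_0$ uniformly on (6.1). Take $|\hat w(x_1)|=1$. An extension of this datum supported in $[x_1,2x_1]$ has squared norm $O(\epsilon)$, so (5.8) gives $\|\hat w\|^2\le C\epsilon$. In the throat, $N\,d\rho=\epsilon V\,dx/\tilde a$. Hence

$$\int_{x_1}^{c/\epsilon}\big(|x\hat w_x|^2+|\hat w|^2\big)dx\le C .$$

Consider any sequence with $\epsilon\to0$ along which $\omega$ and the datum converge. A subsequence of the solutions converges locally, with derivatives, to a solution of (6.2). By Fatou's lemma the limit is normalizable, so it is the solution that defines $\mathsf T_0$. This proves the claim.

Now let $\mathcal O$ be a thin convex complex neighborhood of $[0,x_1]$. The horizons are simple poles of the first-order system for $(f,f_x)$. A smooth solution is analytic at such a point, so condition (i) is equivalent to holomorphy in $\mathcal O$.

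Let $\mathcal H^m$ be the Banach space of holomorphic functions on $\mathcal O$ that are $C^m$ up to the boundary. Let $d$ be the number of components of $w$. Define

$$\mathcal M_\epsilon(\omega):(\mathcal H^2)^d\to(\mathcal H^0)^d\oplus\mathbb C^d$$

by sending $f$ to the left side of its equation and to $f_x(x_1)-\mathsf T_\epsilon f(x_1)$. Its kernel consists of the QNMs, and multiplicities are those of this family.

This operator is Fredholm of index zero, for the following reasons.

- The map $f\mapsto f_{xx}$ has index $2d$.
- Multiplication by $1-S^2x^2$ has index $-d$, because each diagonal entry has one zero in $\mathcal O$.
- The boundary conditions contribute $-d$.
- All remaining terms are compact.

We have shown that $\mathcal M_\epsilon\to\mathcal M_0$ in norm, uniformly on (6.1). By Section VI.B, $\mathcal M_0$ is invertible except at the points (1.2). Outside any small discs about these points, $\mathcal M_\epsilon$ is therefore invertible for small $\epsilon$.

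Inside the discs we use the operator Rouché theorem [23]. It states that two holomorphic Fredholm families have equally many characteristic values in a disc, counted with algebraic multiplicity, if $\|\mathcal M_0^{-1}(\mathcal M_\epsilon-\mathcal M_0)\|<1$ on its boundary. This proves Result C. Table I evaluates the lowest frequencies.

**Table I.** Limiting damping rates $i\omega^\pm_{0l}\,r_s$ from (1.2). Each overtone adds $\kappa r_s=1.0887$.

| $l$ | $\Delta_l^+$ | even rate | $\Delta_l^-$ | odd rate |
|---|---|---|---|---|
| 0 | $1$ | 1.0887 | – | – |
| 1 | $\sqrt2$ | 1.5396 | $(1+\sqrt{13})/2$ | 2.5069 |
| 2 | $2$ | 2.1773 | $(1+\sqrt{21})/2$ | 3.0388 |
| 3 | $\sqrt7$ | 2.8803 | $(1+\sqrt{33})/2$ | 3.6713 |

## VII. Conclusions

The UH affects the two parts of the spectrum differently. For the stealth BH it leaves the metric frequencies of GR unchanged in the half-plane of Result A, and no mode grows. For fast aether waves it sets the low-lying spectrum (1.2), whose spacing is twice its surface gravity. Each tower begins exactly where the aether solutions of Section IV become bounded at the UH.

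The ergoregion between the spin-0 and spin-1 horizons produces no growing mode at large speeds. The red-shift at the UH controls it for all multipoles, including the coupled even-parity waves.

Result A includes backreaction exactly, whereas Results B and C hold at leading order in the couplings. We have not computed $c_*$. Our argument does not cover speeds close to that of light, or the limit $c_V/c_S\to\infty$. Aether frequencies that diverge with $c_S$ are constrained by Result B but are not located by Result C. These cases, and rotating BHs, are not settled here.

## Appendix A: Construction of the background

**Inner solution.** Use $\eta=N/V$ as the independent variable, and regard

$$V=\sqrt{\frac{-F}{1-\eta^2}},\qquad V'=\eta a-\frac{F'}{2V}$$

and $G$ as functions of $(\eta,r,a)$. Then

$$\frac{d\eta}{dr}=\frac{a-\eta V'}{V},\qquad \frac{\partial G}{\partial a}=-2(a-\eta V').$$

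At $(0,r_0,a_0)$ we have $G=0$ and $\partial G/\partial a\ne0$, so $G$ can replace $a$ as an unknown. The first equation of (2.6) becomes

$$\frac{dr}{d\eta}=\Phi_1,\qquad \frac{dG}{d\eta}=-\frac{2\eta G}{\eta^2-\epsilon^2}+\Phi_2 ,$$

where $\Phi_1$ and $\Phi_2$ are analytic in $(\eta,r,G)$ and independent of $\epsilon$. A solution regular at a spin-0 horizon of radius $r_*$ obeys

$$r=r_*+\int_\epsilon^\eta\Phi_1\,d\zeta,\qquad G=\int_\epsilon^\eta\frac{\zeta^2-\epsilon^2}{\eta^2-\epsilon^2}\,\Phi_2\,d\zeta . \tag{A.1}$$

Consider the convex domain $|\eta|<\eta_0$, $\operatorname{Re}\eta>-\epsilon/2$. On the straight integration path, $|\zeta-\epsilon|\le|\eta-\epsilon|$ and $|\zeta+\epsilon|\le4|\eta+\epsilon|$. The kernel is therefore bounded by 4.

For a small $\eta_0$ independent of $\epsilon$, Eq. (A.1) is then a contraction on bounded holomorphic functions. Its solution is real on the real axis, depends continuously on $r_*$, and satisfies $|G|\le C|\eta-\epsilon|$. It follows that $dG/d\eta$ is bounded and that

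$$\lambda=\frac{\epsilon^2(1-\eta^2)G}{\eta^2-\epsilon^2}=O\Big(\frac{\epsilon^2}{|\eta+\epsilon|}\Big)=O(\epsilon).$$

Cauchy's estimate on discs of radius $(\eta+\epsilon)/4$ gives $\eta\,d\lambda/d\eta=O(\epsilon)$ for $0\le\eta\le\eta_0/2$.

The solutions are uniformly Lipschitz, and every limit solves (A.1) with $\epsilon=0$. They therefore converge, uniformly in $r_*$, to its unique solution. By (2.6), that solution has constant expansion. Evaluating it at $\eta=0$ gives

$$\theta=\frac{4r_*-3}{2r_*^2\sqrt{-F(r_*)}} . \tag{A.2}$$

For $r_*=3/4$ the solution is (2.7).

**Outer solution.** Fix $r_m>3/4$ within the range of the inner solution. Put $y=1/r$ and $U=r^2V$, so that $\theta=y^4U_y$. The function $G$ is $y^4$ times an analytic function of $(y,U,U_y)$. The second equation of (2.6) thus reads $(y^4U_y)_y=\epsilon^2y^4\Phi_3$. The function $\Phi_3$ is analytic for $y$ near $[0,1/r_m]$, $U$ near $3\sqrt3/16$, and small $U_y$ and $\epsilon$.

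For small $\epsilon$, the equations

$$U_y=\frac{\epsilon^2}{y^4}\int_0^y\zeta^4\Phi_3\,d\zeta,\qquad U=U_m+\int_{1/r_m}^yU_y\,d\zeta$$

define a contraction on a thin convex neighborhood of $[0,1/r_m]$. The solution is holomorphic at infinity and continuous in $U_m$. It has $U=U_m+O(\epsilon^2)$, $\theta=O(\epsilon^2r^{-4})$ and $\lambda=O(\epsilon^2r^{-4})$.

**Matching.** For $r_*$ in a small interval about $3/4$, take $U_m$ from the inner solution at $r_m$. The remaining mismatch, that of $\theta$ at $r_m$, is continuous in $r_*$ and tends uniformly to (A.2). The latter changes sign at its only zero, $r_*=3/4$.

For small $\epsilon$, the mismatch therefore vanishes at some $r_*(\epsilon)$, and $r_*(\epsilon)\to3/4$. The matched solution converges to (2.7), and the estimates above give properties 1–4.

## Appendix B: The exterior estimate

Parametrize $\Gamma$ by $r=\varrho\,e^{i\psi(\varrho)}$, with $\psi$ smooth. Take $\psi=0$ for $\varrho\le R$ and $\psi=\pi/2-\arg\omega$ for $\varrho\ge R'$. Require $\varrho\,|d\psi/d\varrho|\le\delta_1$, which is possible with $R'$ depending only on $R$ and $\delta_1$. For $\omega=0$ take $\psi\equiv0$.

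We treat the terms of $\mathcal B(w^\natural,w)$ in three groups.

*The term $Q_0$.* The measure $r^2dr$ has phase $e^{3i\psi}$, up to $O(\delta_1)$. The two factors of $d/dr$ or $1/r$ supply $e^{-2i\psi}$, and $w^\natural$ supplies $e^{-i\psi}$. By property 2, this term equals $\int Nr^2Q_0\,d\rho$ for the function $\varrho\mapsto w(r(\varrho))$ on the real axis, up to $O(\delta_1+1/R)\|w\|^2$. By (3.7), it controls the first two terms of the norm.

*The term in $\omega^2$.* For $\varrho\ge R'$ we have $-\omega^2e^{2i\psi}=|\omega|^2$. There this term reproduces the last term of the norm, up to a factor $1+O(1/R)$. For $\varrho\le R'$, the hypothesis of (5.8) gives

$$\frac{\epsilon^2|\omega|^2}{|N|^2}\le\delta_0^2R'^2\,\frac{K^2}{\varrho^2}.$$

In that range, both this term and the last term of the norm are at most $C\delta_0^2R'^2\|w\|^2$.

*The remaining terms.* They come from $Q-Q_0$, $\epsilon Vw'$ and $\epsilon Mw$. Since $\epsilon/|N|\le\delta_0$, they are $O(\delta_0)\|w\|^2$.

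Altogether,

$$\operatorname{Re}\mathcal B(w^\natural,w)\ge\big[c-C(\delta_1+1/R+\delta_0+\delta_0^2R'^2)\big]\|w\|^2 .$$

We choose $\delta_1$ and $1/R$ small first, and then $\delta_0$. This proves (5.8). The same bounds show that $\mathcal B$ is uniformly continuous in this norm.

## References

[1] B. P. Abbott et al., Phys. Rev. Lett. **116**, 061102 (2016).

[2] E. Berti, V. Cardoso and A. O. Starinets, Class. Quantum Grav. **26**, 163001 (2009).

[3] T. Jacobson and D. Mattingly, Phys. Rev. D **64**, 024028 (2001); **70**, 024003 (2004).

[4] J. Oost, S. Mukohyama and A. Wang, Phys. Rev. D **97**, 124023 (2018).

[5] D. Blas and S. Sibiryakov, Phys. Rev. D **84**, 124043 (2011), arXiv:1110.2195.

[6] E. Barausse, T. Jacobson and T. P. Sotiriou, Phys. Rev. D **83**, 124043 (2011).

[7] P. Berglund, J. Bhattacharyya and D. Mattingly, Phys. Rev. D **85**, 124019 (2012).

[8] C. Zhang, A. Wang and T. Zhu, "Universal horizons and black hole spectroscopy in gravitational theories with broken Lorentz symmetry," arXiv:2209.04735.

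[9] S. Tsujikawa, C. Zhang, X. Zhao and A. Wang, arXiv:2107.08061.

[10] S. Mukohyama, S. Tsujikawa and A. Wang, arXiv:2405.14071.

[11] A. De Felice et al., "Even- and odd-parity stabilities of black holes in Einstein-Aether gravity," arXiv:2407.00287.

[12] M. Kidnew, A. Kovachik and S. Sibiryakov, arXiv:2610.00503.

[13] N. Franchini, M. Herrero-Valea and E. Barausse, arXiv:2103.00929.

[14] C. Eling, B. Z. Foster, T. Jacobson and A. C. Wall, Phys. Rev. D **75**, 101502 (2007).

[15] M. Dafermos and I. Rodnianski, Commun. Pure Appl. Math. **62**, 859 (2009).

[16] C. M. Warnick, Commun. Math. Phys. **333**, 959 (2015).

[17] A. Sá Barreto and M. Zworski, Math. Res. Lett. **4**, 103 (1997).

[18] A. Zimmerman and Z. Mark, arXiv:1512.02247.

[19] J. Joykutty, arXiv:2112.05669.

[20] M. Garbiso and M. Kaminski, arXiv:1905.11993.

[21] W. Wasow, *Asymptotic Expansions for Ordinary Differential Equations* (Interscience, 1965).

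[22] O. Sarbach and M. Tiglio, Phys. Rev. D **64**, 084016 (2001).

[23] I. C. Gohberg and E. I. Sigal, Math. USSR Sb. **13**, 603 (1971).
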